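\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\tr}{\mathbf{tr}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Deciding Trace Equivalence for Continuous PTS]{Deciding Trace Equivalence for Continuous Probabilistic Transition Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Probabilistic transition systems (PTS) have a trace semantics on every measurable state space. We ask when equality of trace measures can be decided on an uncountable one. We consider systems on the unit interval whose transition densities are constant on finitely many rational polygons. Our main result is that trace equivalence is decidable if all edges of the polygons are horizontal, vertical or diagonal. This class contains random walks with uniform steps, reflecting barriers and hidden finite control, and its members need not have a finite-dimensional linear representation. The proof is a zero test for noncommutative power series that involve a matrix exponential. In contrast, suppose that the slopes range over any multiplicative group of rank at least two. Then it is undecidable whether a state behaves like a fair coin, it is undecidable whether it behaves like any finite system, and the total variation distance of trace measures cannot be approximated.
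\end{abstract}

\maketitle

\section{Introduction}

A generative probabilistic transition system moves at random through a state space and emits a letter at each step. An observer sees the letters but not the states. Two states are trace equivalent if they induce the same probability measure on words. Building on \cite{HJS07}, Kerstan and K\"onig \cite{KK13} obtained this measure from a final coalgebra for arbitrary measurable state spaces. They computed it for two continuous systems, found one of them to be equivalent to a finite system, and proposed minimization and the computation of trace distances as the next goals.

Both goals presuppose a way of comparing trace measures. For finite systems this is classical \cite{Sch61,Tze92}. For a word $w$, let $h_w$ map each state to the probability that the output begins with $w$. The functions $h_w$ span a finite-dimensional space, one computes a basis, and one compares the two states on that basis.

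This method fails on the first continuous example of \cite{KK13}. There a point jumps to a uniformly random position in the unit interval and reports whether it moved left or right. The probability of $j$ initial moves to the left from $x$ is $x^j/j!$, so the functions $h_w$ span an infinite-dimensional space. Once the direction of the jump is hidden behind a finite probabilistic control, equivalences may also depend on identities of the exponential function.

The transition densities of this example are constant on two triangles. We study all systems whose densities are constant on finitely many rational polygons, and we find that the slopes of the edges govern decidability. If the edges are horizontal, vertical or of slope $\pm1$, then trace equivalence is decidable. No assumption of determinism, observability or genericity is needed. If the slopes range over a group of rank at least two, then equivalence, equivalence to some finite system, and approximation of the total variation distance are all algorithmically unsolvable. This holds even for the jump process above, with its triangle replaced by a finite union of polygons. The case of rank one remains open.

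The decidability proof takes up most of the paper. We express trace probabilities as the coefficients of a noncommutative series
\[
f=\beta\,\varphi(A)\bigl(1-B\varphi(A)\bigr)^{-1}\omega,\qquad \varphi(z)=(e^z-1)/z .
\]
The difficulty is that the inverse stands for products of unboundedly many factors $\varphi(A)$. We evaluate $f$ on long bidiagonal matrices, replace the exponentials by independent variables, and introduce a scaling parameter $\tau$. A degree count shows that if $f\ne0$, then the coefficient of some $\tau^k$ is nonzero, where $k$ is bounded independently of the length of the words on which $f$ is nonzero. Only boundedly many factors $\varphi(A)$ contribute to this coefficient, and it can be tested for zero by means of a linear differential equation.

Earlier decision procedures, and the origins of the tools we use, are discussed in the conclusion.

\section{Background Material and Preliminaries}

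We recall the trace measure and two results from effective algebra.

\subsection{Notation}
Throughout, $\A$ is a finite alphabet and $X=[0,1)$. We write $\Q\langle\A\rangle$ and $\Q\langle\!\langle\A\rangle\!\rangle$ for the polynomials and the power series in the noncommuting variables $\A$, and $f(w)$ for the coefficient of the word $w$ in $f$. The field of complex algebraic numbers is $\K$. The coefficient of a commutative monomial $\mathfrak m$ in a series $F$ is $[\mathfrak m]F$.

\subsection{Trace Measures}
Let $k_a\colon X\times X\to[0,\infty)$, for $a\in\A$, be measurable functions with $\sum_a\int_Xk_a(x,y)\,dy\le1$ for all $x$. They define a PTS that emits $a$ and moves from $x$ to $y$ with density $k_a(x,y)$, and terminates with the remaining probability. By \cite{KK13}, each state $x$ has a unique \emph{trace measure} $\tr(x)$ on the set $\A^\infty$ of finite and infinite words such that the numbers $h_w(x)=\tr(x)(w\A^\infty)$ satisfy
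\begin{equation}\label{eq:trace}
h_\varepsilon(x)=1,\qquad h_{aw}(x)=\int_Xk_a(x,y)\,h_w(y)\,dy .
\end{equation}
Two states, possibly of different systems, are \emph{trace equivalent} if their trace measures agree. This holds if and only if all the numbers $h_w$ agree.

\subsection{Noncommutative Rank}
The algebra $\Q\langle\A\rangle$ embeds in the free skew field. For a matrix $M$ over $\Q\langle\A\rangle$, let $\rho(M)$ be its rank over that skew field. For a tuple $C=(C_a)_{a\in\A}$ of $d\times d$ matrices, $M(C)$ is the block matrix obtained by substituting $C_a$ for $a$.

\begin{prop}[\cite{Ami66,Coh06,IQS18}]\label{prop:rank}
For every tuple $C$ of $d\times d$ matrices over a field of characteristic zero, $\rank M(C)\le d\rho(M)$. Equality holds for some $d$ and some rational tuple $C$. The number $\rho(M)$ is computable, so such a tuple can be found by exhaustive search.
\end{prop}

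\subsection{Constant Terms of Rational Functions}
The field $\K(x,y_1,\dots,y_r)$ embeds in the field of iterated Laurent series $\K((y_r))\cdots((y_1))((x))$. We call this the expansion for $x\ll y_1\ll\dots\ll y_r$. The \emph{constant term} of a rational function with respect to $y_1,\dots,y_r$ is the part of its expansion in which all $y_j$ have exponent zero. It belongs to $\K((x))$.

\begin{prop}[\cite{Lip88,BLS17}]\label{prop:ct}
The constant term of a given rational function satisfies a computable nonzero linear differential equation with coefficients in $\K[x]$. Hence it is decidable whether this constant term is zero.
\end{prop}

The second assertion follows from the first because the order of a nonzero solution is a root of the indicial polynomial. Thus only finitely many coefficients have to be inspected.

\section{Main Results}

\subsection{Polygonal Probabilistic Transition Systems}
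A \emph{rational polygon} is a subset of $X\times X$ given by finitely many strict or non-strict linear inequalities with rational coefficients.

\begin{defi}[Polygonal PTS]
Let $G$ be a subgroup of the multiplicative group $\Q_{>0}$. A PTS on $X$ is \emph{$G$-polygonal} if each density $k_a$ is a rational linear combination of characteristic functions of rational polygons, and each line used to define these polygons is horizontal, vertical, or has a slope in $\pm G$. For $G=\{1\}$ we speak of a \emph{unit-slope PTS}.
\end{defi}

Finite control is included in this definition: divide $X$ into equal subintervals, one for each control state. In particular, every finite PTS with rational probabilities is a unit-slope PTS whose polygons are rectangles.

\subsection{From Traces to Power Series}
Let $\varphi(z)=(e^z-1)/z=\sum_{j\ge0}z^j/(j+1)!$.

\begin{defi}[Exponential Series]
Let $A_a,B_a\in\Q^{n\times n}$ for $a\in\A$, let $\beta\in\Q^{1\times n}$ and $\omega\in\Q^{n\times1}$, and put $A=\sum_aA_a\,a$ and $B=\sum_aB_a\,a$. The \emph{exponential series} given by these data is
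\[
f=\beta\,\varphi(A)\bigl(1-B\varphi(A)\bigr)^{-1}\omega\in\Q\langle\!\langle\A\rangle\!\rangle .
\]
\end{defi}

\begin{prop}\label{prop:normal}
Given rational states of two unit-slope PTS, one can compute finitely many exponential series that all vanish if and only if the states are trace equivalent.
\end{prop}

\begin{proof}
Consider first one system and a rational state $x_0$. Its lines have equations $x=c$, $y=c$ or $y\pm x=c$. Choose an integer $M\ge1$ such that $Mc$ is an even integer for all these constants, and such that all breakpoints of the step functions $k_a(x_0,\cdot)$ lie in $\frac1M\Z$.

On the open grid square with indices $i,j$, use the coordinates $\xi=Mx-i$ and $\eta=My-j$ in $(0,1)$. A defining line can meet this square only in the diagonal $\eta=\xi$, if $i+j$ is even, or in the diagonal $\eta=1-\xi$, if $i+j$ is odd. Off that diagonal we therefore have
\[
k_a=c_0+c_1\mathbf 1_{\eta<\xi}+c_2\mathbf 1_{\eta<1-\xi}
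\]
with rational $c_0,c_1,c_2$ depending on $a,i,j$.

Let $g_w(\xi)$ be the column vector with the $2M$ entries $h_w((i+\xi)/M)$ and $h_w((i+1-\xi)/M)$ for $0\le i<M$. For any integrable function $u$ we have $\int_0^{1-\xi}u(\eta)\,d\eta=\int_0^1u(\eta)\,d\eta-\int_0^\xi u(1-\eta)\,d\eta$. Hence \eqref{eq:trace} gives computable rational matrices $A_a,B_a$ with
\[
g_\varepsilon=\omega,\qquad g_{aw}(\xi)=A_a\int_0^\xi g_w+B_a\int_0^1g_w ,
\]
where all entries of $\omega$ are $1$.

Put $g(\xi)=\sum_wg_w(\xi)\,w$ and $\bar g=\int_0^1g$. Then $g(\xi)=\omega+B\bar g+A\int_0^\xi g$, so $g(\xi)=e^{\xi A}(\omega+B\bar g)$. Integration gives $\bar g=\varphi(A)(\omega+B\bar g)$, that is,
\[
\bar g=\varphi(A)\bigl(1-B\varphi(A)\bigr)^{-1}\omega .
\]
Since $k_a(x_0,\cdot)$ is constant on each open grid interval, $\sum_wh_{aw}(x_0)\,w=\beta_a\bar g$ for a rational row vector $\beta_a$.

For two systems, take direct sums of the matrices and change the sign of the second row vector. This gives one exponential series for each first letter $a$. Since $h_\varepsilon=1$ in both systems, the claim follows.
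\end{proof}

The next three subsections establish the following statement.

\begin{prop}[Zero Test]\label{prop:zero}
It is decidable whether a given exponential series is zero.
\end{prop}

\subsection{Evaluation on Bidiagonal Matrices}
Fix an exponential series $f$. Since $A$ is an $n\times n$ matrix over a skew field, $\rho(A^n)=\rho(A^{n+1})$. By Proposition~\ref{prop:rank} we can compute a rational tuple $C$ of $d\times d$ matrices such that the matrix $D=A(C)$, of size $N=nd$, satisfies
\begin{equation}\label{eq:generic}
\rank D^{n+1}=d\rho(A^{n+1}).
\end{equation}
Let $\Lambda\subset\K$ be the set of nonzero eigenvalues of $D$. Compute a $\Z$-basis $b_1,\dots,b_r$ of the additive group generated by $\Lambda$, and write $\mu=\sum_j\nu_{\mu,j}b_j$ for $\mu\in\Lambda$. Put $\nu=\max_\mu\sum_j|\nu_{\mu,j}|$, with $\nu=0$ if $\Lambda$ is empty.

For $L\ge1$ we call $0,\dots,L-1$ \emph{sites}. Site $i$ has a variable $t_i$ and, for each $a\in\A$, a $d\times d$ matrix $Z_{a,i}$ of variables. All these variables commute. Let $Y_a$ be the $L\times L$ block matrix with $t_iC_a$ in position $(i,i)$, with $Z_{a,i}$ in position $(i-1,i)$, and with zeros elsewhere.

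Put $\bA=A(Y)$ and $\bB=B(Y)$, viewed as $L\times L$ block matrices with blocks of size $N$. The diagonal blocks of $\bA$ are $t_iD$, and the blocks above them are $A(Z_i)$, where $Z_i=(Z_{a,i})_a$. We keep the names $\beta,\omega$ for the tensor products of these vectors with the identity matrix of size $Ld$. The coefficients of $f$ grow at most exponentially, so near $t=0$, $Z=0$ we have
\begin{equation}\label{eq:eval}
f(Y)=\beta\,\varphi(\bA)\bigl(1-\bB\varphi(\bA)\bigr)^{-1}\omega .
\end{equation}

The matrix $f(Y)$ is block upper triangular. Let $F_\ell$ be its $d\times d$ block in position $(0,\ell)$. This block does not depend on $L>\ell$, and the block in position $(i,i+\ell)$ is $F_\ell$ with all site indices shifted by $i$. At $t=0$ we have
\[
F_\ell=\sum_{a_1,\dots,a_\ell}f(a_1\cdots a_\ell)\,Z_{a_1,1}\cdots Z_{a_\ell,\ell}.
\]
Thus $f=0$ if and only if $F_\ell=0$ for all $\ell$.

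The nonzero eigenvalues of $\bA$ over $\K(t,Z)$ are the pairwise distinct elements $\mu t_i$ with $\mu\in\Lambda$. Let $P_{i,\mu}$ be the corresponding spectral projections, and put $P_0=1-\sum P_{i,\mu}$. Their entries are rational functions, homogeneous of degree zero in $(t,Z)$. The tuple $C$ was chosen to make the Jordan blocks of $\bA$ short, whatever the value of $L$.

\begin{lem}\label{lem:jordan}
For every $L$ we have $(\bA-\mu t_i)^NP_{i,\mu}=0$ and $\bA^nP_0=0$.
\end{lem}

\begin{proof}
The eigenvalue $\mu t_i$ occurs in only one diagonal block, so its algebraic multiplicity is at most $N$. The matrix $\bA^{n+1}$ is block triangular with diagonal blocks $t_i^{n+1}D^{n+1}$. By \eqref{eq:generic} and Proposition~\ref{prop:rank},
\[
\rank\bA^{n+1}\ge Ld\rho(A^{n+1})=Ld\rho(A^n)\ge\rank\bA^n .
\]
So the ranks of the powers of $\bA$ are constant from the $n$-th power on.
\end{proof}

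Let $\widetilde\varphi$ and $\widetilde{\exp}$ be the Taylor polynomials of $\varphi$ and $\exp$ of degrees $n-1$ and $N-1$. Put $E_{i,j}=e^{b_jt_i}$. Lemma~\ref{lem:jordan} gives
\[
\varphi(\bA)=\widetilde\varphi(\bA)P_0+\sum_{i,\mu}\Bigl(\Bigl(\prod_jE_{i,j}^{\nu_{\mu,j}}\Bigr)\widetilde{\exp}(\bA-\mu t_i)-1\Bigr)\bA^{-1}P_{i,\mu},
\]
where $\bA$ is inverted on the range of $P_{i,\mu}$. By \eqref{eq:eval}, all entries of $f(Y)$ therefore lie in the field $\K(t,Z,E)$ of meromorphic functions.

Distinct monomials in the $E_{i,j}$ are exponentials of distinct linear forms in $t$, and such exponentials are linearly independent over the rational functions. Hence the generators $t,Z,E$ are algebraically independent. Take new variables $\tau$ and $u_{i,j}$. The substitution
\[
\iota\colon\qquad t_i\mapsto\tau t_i,\qquad Z_{a,i}\mapsto\tau Z_{a,i},\qquad E_{i,j}\mapsto1+\tau u_{i,j}
\]
has algebraically independent images, so it defines an embedding of $\K(t,Z,E)$ into $\K(t,Z,u,\tau)$. It fixes the projections and commutes with shifts of the site indices. Writing $y_{i,\mu}=\prod_j(1+\tau u_{i,j})^{\nu_{\mu,j}}$, we obtain
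\begin{align}
\Gamma&:=\iota(\varphi(\bA))=\widetilde\varphi(\tau\bA)P_0+\sum_{i,\mu}\frac{y_{i,\mu}\,\widetilde{\exp}\bigl(\tau(\bA-\mu t_i)\bigr)-1}{\tau}\,\bA^{-1}P_{i,\mu},\label{eq:Gamma}\\
R&:=\iota(f(Y))=\beta\,\Gamma(1-\tau\bB\Gamma)^{-1}\omega.\label{eq:R}
\end{align}
Each numerator in \eqref{eq:Gamma} vanishes at $\tau=0$. Consequently $\Gamma$, $R$ and all $\iota(F_\ell)$ are power series in $\tau$.

\subsection{A Uniform Bound on the Order of Vanishing}
The following lemma is the central step. Its bound does not depend on $\ell$.

\begin{lem}\label{lem:order}
Let $k_0=(2\nu+N)(N+1)$. If $f\ne0$, then $[\tau^k]\,\iota(F_\ell)\ne0$ for some $\ell\ge0$ and some $k\le k_0$.
\end{lem}

\begin{proof}
Let $\ell$ be minimal with $F_\ell\neq0$. Choose a nonzero entry of $\iota(F_\ell)$, say in position $(p,q)$, and let $k$ be its order in $\tau$.

For $L>\ell$, select from $R$ row $p$ of each of the block rows $0,\dots,L-\ell-1$, and column $q$ of each of the block columns $\ell,\dots,L-1$. By the minimality of $\ell$, the resulting square matrix $R'$ is upper triangular. Its diagonal entries are shifted copies of the chosen entry. Hence $\det R'$ is nonzero and has order exactly $k(L-\ell)$ in $\tau$.

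We now bound this order by a degree. Put $\delta=2\nu+N$ and
\[
\Delta=P_0+\sum_{i,\mu}\Bigl(\prod_j(1+\tau u_{i,j})^{|\nu_{\mu,j}|}\Bigr)P_{i,\mu},\qquad Q=\Delta-\tau\bB\Gamma\Delta .
\]
The projections commute with $\bA$ and annihilate one another. By \eqref{eq:Gamma}, the matrix $\Gamma\Delta$ is therefore a polynomial in $\tau$ of degree less than $\delta$. So $Q$ is a polynomial in $\tau$ of degree at most $\delta$, and $Q=1$ at $\tau=0$. Equation~\eqref{eq:R} becomes $R=\beta\,\Gamma\Delta\,Q^{-1}\omega$.

Let $\beta'$ and $\omega'$ consist of the selected rows of $\beta$ and the selected columns of $\omega$. The Schur complement formula gives
\[
\det\begin{pmatrix}Q&\omega'\\ \beta'\Gamma\Delta&0\end{pmatrix}=\pm\det Q\cdot\det R' .
\]
The right-hand side is nonzero and has order $k(L-\ell)$. The matrix on the left has size at most $(N+1)L$, and its entries are polynomials in $\tau$ of degree at most $\delta$. Thus $k(L-\ell)\le\delta(N+1)L$. Letting $L$ tend to infinity gives $k\le k_0$.
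\end{proof}

\subsection{Marked Families}
It remains to test, for a fixed $k$, whether $[\tau^k]\,\iota(F_\ell)$ vanishes for all $\ell$. We describe these coefficients as sums over a bounded number of distinguished sites. Write $v_i$ for the tuple of all $u$- and $Z$-variables of site $i$. In what follows, $(t,v)$ stands for the variables of one site, and $\theta=(\theta_1,\dots,\theta_m)$ stands for the $t$-variables of the distinguished sites.

\begin{defi}[Marked Family]
A \emph{marked term} consists of matrices $N_j(v;\theta)$ for $1\le j\le m$ and square matrices $M_j(t,v;\theta)$ for $1\le j<m$, with sizes such that $N_1M_1N_2\cdots M_{m-1}N_m$ is a scalar. Their entries are rational functions over $\K$ whose denominators are products of linear forms in $t,\theta$. The \emph{value} of the term at $\ell$ is
\[
\sum_{0=i_1<\dots<i_m=\ell}W_0W_1\cdots W_\ell,\qquad
W_p=\begin{cases}N_j(v_p;\theta)&\text{if }p=i_j,\\ M_j(t_p,v_p;\theta)&\text{if }i_j<p<i_{j+1},\end{cases}
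\]
where $\theta=(t_{i_1},\dots,t_{i_m})$. The sites $i_j$ are the \emph{marks}. A \emph{marked family} is the sequence $(\Theta_\ell)_{\ell\ge0}$ of values of a finite sum of marked terms.
\end{defi}

\begin{lem}\label{lem:marked}
For each $k$, every entry of $[\tau^k]\,\iota(F_\ell)$, viewed as a sequence in $\ell$, is a marked family whose terms can be computed.
\end{lem}

\begin{proof}
For a Laurent polynomial $g$ we have $g(\bA)P_{i,\mu}=\Res_{\lambda=\mu t_i}g(\lambda)(\lambda-\bA)^{-1}$. Substitute $P_0=1-\sum P_{i,\mu}$ in \eqref{eq:Gamma} and expand in $\tau$. Each coefficient of $\Gamma$ is then a polynomial in $\bA$ plus a sum of operators
\[
T_{\mu,g}=\sum_i\ \Res_{\lambda=\mu t_i}\ g(t_i,u_i,\lambda)\,(\lambda-\bA)^{-1},\qquad g\in\K[t,u,\lambda^{\pm1}].
\]
By \eqref{eq:R}, $[\tau^k]R=\beta\,\Pi\,\omega$, where $\Pi$ is a noncommutative polynomial in $\bA$, $\bB$ and finitely many $T_{\mu,g}$. This polynomial and the functions $g$ are computable and independent of $L$. It suffices to treat one monomial of $\Pi$.

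For $p\le q$, the block of $(\lambda-\bA)^{-1}$ in position $(p,q)$ is
\begin{equation}\label{eq:resolvent}
(\lambda-t_pD)^{-1}A(Z_{p+1})(\lambda-t_{p+1}D)^{-1}\cdots A(Z_q)(\lambda-t_qD)^{-1}.
\end{equation}
It can have a pole at $\lambda=\mu t_i$ only if $p\le i\le q$. That pole comes from the single factor $(\lambda-t_iD)^{-1}$ and has order at most $N$.

To take the residue, put $\lambda=\mu t_i+\epsilon$, multiply this factor by $\epsilon^Ng(t_i,u_i,\lambda)$, and extract the coefficient of $\epsilon^{N-1}$ from the product. Equivalently, replace $\epsilon$ in every factor by the upper nilpotent Jordan block of size $N$, and take the entry in position $(1,N)$ with respect to this new tensor factor. The residue is thus a product of matrices, one for each site $j$ from $p$ to $q$. The matrix for site $j$ depends only on $t_j$, $v_j$ and $t_i$. Its denominators are products of the linear forms $t_i$ and $\mu t_i-\mu't_j$ with $\mu'\in\Lambda$ and $j\ne i$.

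Now write the block $(0,\ell)$ of the monomial as a sum over the sites where consecutive factors meet and the sites where residues are taken. Together with $0$ and $\ell$, these sites form a weakly increasing list of fixed length. Split the sum according to which neighbours in the list coincide, and take the distinct sites of the list as marks.

A factor $\bA$ or $\bB$ either stays at one mark or joins two marks that are adjacent sites. Adjacency is enforced by taking $M_j=0$. Every unmarked site lies inside exactly one factor $T_{\mu,g}$, and all sites between two consecutive marks contribute the same matrix function, which we take as $M_j$. Each remaining matrix belongs to a mark and depends only on $\theta$ and the $v$-variables of that mark. We let $N_j$ be the product of those belonging to the $j$-th mark, in their given order. Finally, we absorb the appropriate row of $\beta$ into $N_1$ and the appropriate column of $\omega$ into $N_m$.
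\end{proof}

\begin{lem}\label{lem:test}
It is decidable whether a given marked family satisfies $\Theta_\ell=0$ for all $\ell$.
\end{lem}

\begin{proof}
Expand $\Theta_\ell$ for $t_0\ll t_1\ll\dots\ll t_\ell$. It remains a polynomial in the $v$-variables. For a monomial $\mathfrak m$, let $\|\mathfrak m\|$ be the sum of the absolute values of its $t$-exponents, and put
\[
S(x)=\sum_{\ell\ge0}\sum_{\mathfrak m}\bigl|[\mathfrak m]\Theta_\ell\bigr|^2\,x^{\ell+1+\|\mathfrak m\|}.
\]
Each coefficient of $S$ is a finite sum of nonnegative numbers. So the family vanishes if and only if $S=0$. By Proposition~\ref{prop:ct}, it suffices to express $S$ effectively as the constant term of a rational function.

Expand each squared modulus as a sum over pairs of marked terms and over their two sets of marks. Group the summands according to how these two sets interleave. There are finitely many groups. An unmarked site can be made a mark by substituting a new $\theta$-variable for $t$ in its matrix. Within one group we may therefore assume that both terms have the same $m$ marks. Let their matrices be $M_j,N_j$ and $M_j',N_j'$.

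At a site between the $j$-th and the $(j+1)$-st mark, the expansion has the form
\[
M_j(t,v;\theta)=\sum_{e\in\Z}\sum_{\mathfrak n}M_{j,e,\mathfrak n}(\theta)\,t^e\,\mathfrak n,
\]
where $\mathfrak n$ ranges over finitely many monomials in $v$. The coefficients are found by partial fractions in $t$. Each pole is a linear form $\lambda(\theta)$. We expand its partial fractions in powers of $\lambda/t$ if $\lambda$ involves only $\theta_1,\dots,\theta_j$, and in powers of $t/\lambda$ otherwise. Hence the $M_{j,e,\mathfrak n}$ are rational in $\theta$. As functions of $|e|$, they form a computable linear recurrent sequence over $\K(\theta)$ for $e\ge0$, and another one for $e<0$. The same holds for $M'_j$.

Take a second tuple $\theta'$ of variables, let a bar denote complex conjugation of coefficients, and define
\[
K_j=\sum_{e,\mathfrak n}x^{1+|e|}\,M_{j,e,\mathfrak n}(\theta)\otimes\overline{M'_{j,e,\mathfrak n}}(\theta'),\qquad
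J_j=\sum_{\mathfrak n}[\mathfrak n]N_j(v;\theta)\otimes[\mathfrak n]\overline{N'_j}(v;\theta').
\]
Termwise products of linear recurrent sequences are linear recurrent. So $K_j$ is a computable matrix of rational functions in $x,\theta,\theta'$, and it vanishes at $x=0$.

The variables of an unmarked site occur only in the matrix of that site. Their coefficients can therefore be extracted factor by factor. This rearrangement is justified because all expansions converge absolutely when the $t_p$ are nonzero and the ratios $|t_p/t_{p+1}|$ are small enough. After summing over its monomials, each unmarked site in the $j$-th gap contributes one factor $K_j$. Summing over the lengths of the gaps and over the $v$-monomials at the marks gives the rational function
\[
H=J_1(1-K_1)^{-1}J_2\cdots(1-K_{m-1})^{-1}J_m .
\]
Expand it for $x\ll\theta_1\ll\dots\ll\theta_m\ll\theta_1'\ll\dots\ll\theta_m'$. Only the $t$-exponents at the marks remain to be matched, so the contribution of our group to $S$ is
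\[
\sum_{e\in\Z^m}x^{m+|e_1|+\dots+|e_m|}\,[\theta^e\theta'^{\,e}]H .
\]
Since $\sum_{e\in\Z}x^{|e|}z^e=(1-x^2)/\bigl((1-xz)(1-x/z)\bigr)$, this is the constant term with respect to $\theta,\theta'$ of
\[
H\cdot\prod_{j=1}^m\frac{x(1-x^2)}{(1-x\theta_j\theta_j')\bigl(1-x/(\theta_j\theta_j')\bigr)} .
\]
Adding these rational functions over all groups gives the required expression for $S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Compute $C$, $\Lambda$, the integers $\nu_{\mu,j}$ and the bound $k_0$. By Lemma~\ref{lem:order}, $f=0$ if and only if $[\tau^k]\,\iota(F_\ell)=0$ for all $k\le k_0$ and all $\ell$. By Lemma~\ref{lem:marked}, this says that $(k_0+1)d^2$ computable marked families vanish. Lemma~\ref{lem:test} decides whether they do.
\end{proof}

\subsection{Two Independent Slopes}
We turn to the negative result. Two independent slopes let a system keep two counters in the frequency of a Fourier mode. By the \emph{fair coin} we mean the one-state PTS that emits independent uniform signs $\pm1$ forever.

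\begin{prop}\label{prop:machine}
Let $G\subseteq\Q_{>0}$ be a subgroup of rank at least two. From a deterministic two-counter machine one can compute a $G$-polygonal PTS over $\{+1,-1\}$ and a rational state $x_0$ with the following properties.
\begin{enumerate}
\item The densities are the characteristic functions of a set and of its complement.
\item If the machine does not halt when started with zero counters, then $x_0$ is trace equivalent to the fair coin.
\item If it halts, then $\tr(x_0)$ is singular with respect to the trace measure of the fair coin, and it is not a trace measure of any finite PTS.
\end{enumerate}
\end{prop}

We first simulate the machine with signed kernels and afterwards turn these into probabilities. Regard the machine as a finite graph whose edges increment a counter, decrement a positive counter, or test a counter for zero. Add a vertex $q_{\rm in}$ with an edge to the initial vertex. At the halting vertex, add a loop that increments the first counter and an edge to a new vertex $q_{\rm out}$. Let $V$ be the resulting set of vertices.

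A \emph{run} is a path from $q_{\rm in}$ to $q_{\rm out}$ that can be executed from zero counters. If the machine does not halt, there is no run. If it halts, there is an $n_0\ge2$ such that there is exactly one run with $n$ edges for every $n\ge n_0$.

\begin{lem}\label{lem:fourier}
One can compute rational-valued step functions $\kappa_{q,q'}\colon X^2\to[-1,1]$ for $q,q'\in V$ with the following properties. They are constant on rational polygons whose lines are horizontal, vertical or of slope in $G$, and $\kappa_{q,q'}=0$ if there is no edge from $q$ to $q'$. Put
\[
c_n=\sum_{q_{\rm in}=q_0,\,q_1,\dots,\,q_n=q_{\rm out}}\ \int_{X^{n+1}}\prod_{j=1}^n\kappa_{q_{j-1},q_j}(\xi_{j-1},\xi_j)\,d\xi .
\]
If the machine does not halt, then all $c_n$ are zero. If it halts, then $c_n\ne0$ for all even $n\ge n_0$, and $|c_n|^{1/n}\to0$.
\end{lem}

\begin{proof}
Since $G$ has rank at least two, there are primes $p_1,p_2$ such that the pair of valuations $(\operatorname{val}_{p_1},\operatorname{val}_{p_2})$ maps $G$ onto a subgroup of finite index in $\Z^2$. Fix $s_1,s_2\in G$ with $\operatorname{val}_{p_j}(s_j)>0$ and $\operatorname{val}_{p_{3-j}}(s_j)=0$. Fix also a prime $p_0$ dividing no numerator or denominator of $s_1,s_2$.

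The sawtooth function $\frac12-(\xi-\lfloor\xi\rfloor)$ has the Fourier series $\sum_{k\ne0}e^{2\pi ik\xi}/(2\pi ik)$. For squarefree $m>1$, apply to it the operation $u(\xi)\mapsto u(\xi)-u(p\xi)/p$ once for each prime $p\mid m$. The linear parts cancel, and we obtain a periodic step function with rational values and breakpoints,
\[
\sigma_m(\xi)=\sum_{\gcd(k,m)=1}\frac{e^{2\pi ik\xi}}{2\pi ik}\qquad\text{in }L^2 .
\]

Assign kernels $\kappa(\xi,\eta)$ to the edges as follows. In the second row, $a/b$ is $s_j$ for an increment and $s_j^{-1}$ for a decrement, written in lowest terms with $a,b>0$.
\[
\begin{array}{l|l}
\text{edge}&\text{kernel}\\\hline
\text{leaving }q_{\rm in}&\sigma_{p_0p_1p_2}(-\eta)\\
\text{increment or decrement of counter }j&\sigma_{p_0}(b\xi-a\eta)\\
\text{zero test of counter }j&\sigma_{p_0p_j}(\xi-\eta)\\
\text{entering }q_{\rm out}&\sigma_{p_0}(\xi)
\end{array}
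\]
Kernels of parallel edges are added. Multiplying all kernels by one small positive rational puts their values in $[-1,1]$. This does not affect the assertions about $c_n$, so we omit that factor.

Let $\psi_k(\xi)=e^{-2\pi ik\xi}$, and integrate along a path from left to right. The first edge produces $\sum\psi_k/(2\pi ik)$, summed over the integers $k$ coprime to $p_0p_1p_2$. For $p_0\nmid k$, the later edges act on $\psi_k$ as follows.
\begin{itemize}
\item An increment or decrement gives $b\,\psi_{ka/b}/(2\pi ik)$ if $ka/b$ is an integer, and $0$ otherwise.
\item A zero test of counter $j$ gives $\psi_k/(2\pi ik)$ if $p_j\nmid k$, and $0$ otherwise.
\item The last edge gives the constant $1/(2\pi ik)$.
\end{itemize}
All frequencies stay coprime to $p_0$. The integral operators are bounded on $L^2$, so they can be applied term by term.

Suppose the net changes of the counters so far are $m_1$ and $m_2$. An initial frequency $k$ has then become $ks_1^{m_1}s_2^{m_2}$, which has $p_j$-adic valuation $m_j\operatorname{val}_{p_j}(s_j)$. So integrality forces $m_j\ge0$, and a zero test succeeds exactly when $m_j=0$. Hence no initial frequency survives a path that is not a run. Along a run, a sufficiently high power of the product of the denominators of $s_1$ and $s_2$ survives.

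It follows that the integral along a run with $n$ edges equals
\[
\gamma\,(2\pi i)^{-n}\sum_{k\in\mathcal K}k^{-n}
\]
for some $\gamma>0$ and a nonempty set $\mathcal K$ of nonzero integers. This is nonzero for even $n$. All other paths contribute zero.

For the decay, note that the first two edges together contribute a factor $O(k^{-2})$, which is summable over $k$, and that every later edge contributes a bounded factor. After the $j$-th pass through the final loop the frequency is divisible by $p_1^j$, so the next edge contributes $O(2^{-j})$. Therefore $|c_n|\le\Xi^{\,n}\,2^{-(n-n_0)^2/2}$ for a constant $\Xi$ and all $n\ge n_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:machine}]
Choose an even integer $M>0$ such that $M\kappa_{q,q'}/2$ is integer-valued for all $q,q'$. By dividing $X$ into equal subintervals, identify a state with a tuple
\[
(q,r,z,\xi)\in V\times\{\pm1\}\times\{1,\dots,M\}\times X .
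\]
Put $\hat r=1$ if $q\in\{q_{\rm in},q_{\rm out}\}$, and $\hat r=r$ otherwise. From $(q,r,z,\xi)$ the system jumps to a uniformly distributed state $(q',r',z',\xi')$. It emits $+1$ if
\[
z'\le\tfrac M2\bigl(1+\hat r\,\hat r'\,\kappa_{q,q'}(\xi,\xi')\bigr),
\]
and $-1$ otherwise. Both axes have been rescaled by the same factor, so the system is $G$-polygonal and (1) holds.

Let $x_0$ be a rational state with vertex $q_{\rm out}$, and let $O_0,O_1,\dots$ be the output. The first sign $O_0$ is fair. It depends only on the component $z$ of the next state, so it is independent of the later signs.

Condition on all components of the states except the components $z$. The signs are then independent, with means $\hat r\,\hat r'\,\kappa_{q,q'}(\xi,\xi')$. In a product of $n$ consecutive means the inner factors $\hat r$ cancel. The two outer factors average to zero unless both end vertices lie in $\{q_{\rm in},q_{\rm out}\}$. No edge enters $q_{\rm in}$ or leaves $q_{\rm out}$, so
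\[
\mathbb E[O_{j+1}\cdots O_{j+n}]=|V|^{-n-1}c_n\qquad(j\ge0,\ n\ge1).
\]
Products over disjoint non-adjacent intervals of time involve disjoint sets of states and are independent.

If the machine does not halt, every nonempty product of distinct outputs therefore has mean zero. This proves (2).

If it halts, choose $n$ with $c_n\ne0$. By the law of large numbers, the averages of $O_{j+1}\cdots O_{j+n}$ over $j=0,n+1,2(n+1),\dots$ converge almost surely to a nonzero number. For the fair coin they converge to zero. So the two measures are mutually singular.

Finally, suppose that a finite PTS with transition matrices $T_+,T_-$ and initial vector $\pi$ had trace measure $\tr(x_0)$. Then
\[
|V|^{-n-1}c_n=\pi(T_++T_-)(T_+-T_-)^n\mathbf 1\qquad(n\ge1),
\]
so $\sum_nc_nz^n$ would be a rational function. By Lemma~\ref{lem:fourier} it is entire and not a polynomial, a contradiction. This proves (3).
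\end{proof}

\subsection{Decidability of Trace Equivalence}
The \emph{trace distance} of two states is the total variation distance $\sup_S|\tr(x)(S)-\tr(x')(S)|$, where $S$ ranges over the measurable sets of words. We can now state the main theorem.

\begin{thm}[Trace Equivalence for Polygonal PTS]\label{thm:main}
Let $G$ be a subgroup of $\Q_{>0}$, and consider rational states of $G$-polygonal PTS.
\begin{enumerate}
\item If $G=\{1\}$, then trace equivalence is decidable.
\item If $G$ has rank at least two, then trace equivalence is $\Pi^0_1$-complete, even if one of the two systems is the fair coin. It is also undecidable whether a state is trace equivalent to a state of some finite PTS, and no algorithm approximates the trace distance with error less than $1/2$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Propositions~\ref{prop:normal} and~\ref{prop:zero}.

For (2), each $h_w(x)$ is a rational combination of volumes of rational polytopes and can be computed exactly. So trace equivalence belongs to $\Pi^0_1$. Non-halting of two-counter machines from zero counters is $\Pi^0_1$-complete \cite{Min67}. Proposition~\ref{prop:machine} reduces it both to equivalence with the fair coin and to equivalence with some finite PTS. The trace distance from $x_0$ to the fair coin is $0$ if the machine does not halt and $1$ if it does, so an approximation with error less than $1/2$ would decide halting.
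\end{proof}

\section{Examples}

The first example shows why the zero test has to respect the arithmetic relations between eigenvalues. The second indicates the kind of model to which Theorem~\ref{thm:main}(1) applies.

\begin{exa}[The Jump Process and Its Mirror Image]
The jump process of \cite{KK13} has labels $\mathsf L,\mathsf R$ and densities $k_{\mathsf L}=\mathbf 1_{y<x}$ and $k_{\mathsf R}=\mathbf 1_{y\ge x}$. Here
\[
h_{\mathsf Lw}(x)=\int_0^xh_w,\qquad h_{\mathsf Rw}(x)=-\int_0^xh_w+\int_0^1h_w,
\]
so we can take $n=1$, $A=\mathsf L-\mathsf R$ and $B=\mathsf R$. No state $x>0$ is equivalent to a state of a finite system, because $\sum_jh_{\mathsf L^j}(x)z^j=e^{xz}$ is not rational.

Exchanging the two labels replaces $A$ by $-A$ and $B$ by $\mathsf L$. For a uniformly distributed initial state, the trace probabilities of the two systems are the coefficients of
\[
\bigl(\varphi(A)^{-1}-\mathsf R\bigr)^{-1}\qquad\text{and}\qquad\bigl(\varphi(-A)^{-1}-\mathsf L\bigr)^{-1}.
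\]
These series agree because $z/(1-e^{-z})-z/(e^z-1)=z$. The identity would be lost if $e^z$ and $e^{-z}$ were replaced by unrelated variables. For this reason $\iota$ is defined on a basis of the group generated by $\Lambda$.
\end{exa}

\begin{exa}[A Partially Observed Reservoir]
A reservoir has a level in $[0,1)$ and finitely many hidden modes. At each step its level changes by an amount drawn uniformly from a rational interval that depends on the mode, and it is reflected at both boundaries. The system then picks a new mode and an output letter with rational probabilities. These may depend on the old mode, on whether the level rose, and on the positions of the old and new levels relative to finitely many rational thresholds.

Place the modes on equal subintervals of $X$. The step distribution and the reflections produce lines of slope $\pm1$, and the thresholds produce horizontal and vertical lines. So this is a unit-slope PTS. It is therefore decidable whether two such reservoirs, started at rational levels, have the same output distribution. It is also decidable whether one of them matches a given finite hidden Markov model with rational probabilities.
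\end{exa}

\section{Conclusion, Related and Future Work}

We have given a decision procedure for trace equivalence of unit-slope PTS, and we have shown that two independent slopes make the problem undecidable. To our knowledge, trace equivalence was not previously known to be decidable even for finite-control extensions of the jump process.

The trace semantics is that of Kerstan and K\"onig \cite{KK13}. Goy and Rot \cite{GR18} recover it by determinization and obtain a coinductive equivalence algorithm for finite state spaces. For finite systems the total variation distance can be approximated to any precision \cite{CK14}. Theorem~\ref{thm:main}(2) shows that neither algorithmic result extends to all polygonal systems. It also limits the minimization programme of \cite{KK13}, since the existence of a finite equivalent cannot be decided.

Equivalence is known to be decidable for several other models with infinitely many configurations. Weighted register automata \cite{BKM21} compare ordered data, but those data appear in the word, whereas our real values are hidden and integrated out. Differential tree automata \cite{ACSW24} allow weights that depend on the size of the input read so far. In our systems the factorials depend on a hidden decomposition of the word into unboundedly many segments.

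Several of our tools are established. Integral operators and matrix exponentials were used to count permutations by descent patterns in \cite{EKP11}. Evaluation on bidiagonal block matrices is the basis of the noncommutative difference calculus \cite{KV14}. Reducing an equivalence problem to a differential equation for a generating function of products of coefficients, as in Lemma~\ref{lem:test}, follows \cite{BCKN20,ACSW24}. The encoding of counters by prime exponents is due to Minsky \cite{Min67}, and the processes in Proposition~\ref{prop:machine} are two-block factors in the sense of \cite{AGKV89}. The new step in the decidability proof is Lemma~\ref{lem:order}, which reduces unboundedly many exponential factors to boundedly many.

Three questions remain. The first is decidability for slope groups of rank one, which our counter construction does not reach. The second is whether Theorem~\ref{thm:main}(1) extends to piecewise polynomial densities. Our proof uses that $A$ is homogeneous of degree one, so that scaling leaves its spectral projections unchanged. The third is the complexity of the unit-slope problem, for which we have not attempted a bound.

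\end{document}
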